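# LK, MLK, and the Cost of Nonclassical Reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical proof of a negation-free sequent can always be replaced by a negation-free proof. In propositional logic the replacement is known to have polynomial cost. We show that in first-order logic its cost is a tower of exponentials. We exhibit negation-free sequents without identity that have classical derivations of $O(n)$ lines, while their derivations in the monotone sequent calculus, and in the logics FDE, K3, KS3 and LP, have height at least a tower of size linear in $n$. The bound is optimal up to the linear factor, and it holds even if all truths of the background mathematics are admitted as axioms. Our question arises from Castaldo and Stern's treatment of Reinhardt's program, on which nonclassical reasoning is classical reasoning about positive inferences. We also show that Kripke–Feferman truth with restricted or internal induction has non-elementary speed-up over its nonclassical counterpart. With internal induction this happens already for arithmetical theorems.

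## 1 Introduction

Kripke's (1975) theory of truth can be axiomatized in classical logic, which yields Feferman's (1991) theory KF, or in the nonclassical logic of the fixed points, which yields the theory PKF of Halbach and Horsten (2006). Feferman preferred the first option. He held that "nothing like sustained ordinary reasoning can be carried on" in the logics required for the second (Feferman 1984, p. 95). Reinhardt (1986) suggested a compromise: only the sentences KF proves true are significant, and the rest of KF is an instrument for finding them.

The two options have mostly been compared by what they prove. By this measure the advantage of classical logic is fragile. It disappears if induction is restricted to arithmetic in both theories (Halbach and Nicolai 2018), and also if KF is given only internal induction (Nicolai 2018). Castaldo and Stern (2020) take the comparison from sentences to *inferences*. Their idea is that a classical derivation of $T\ulcorner\Gamma\urcorner\Rightarrow T\ulcorner\Delta\urcorner$ can be freed of complex cuts, after which each negated atom can be moved unnegated to the other side of the sequent arrow. What remains is a derivation in positive terms, and the nonclassical logician can carry it out herself.

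Cut elimination is expensive, however, so this leaves open whether she can carry it out in practice. The same issue arises in pure logic. Call a sequent *monotone* if it contains no negation, and let MLK be the part of Gentzen's LK, cut included, that uses only monotone formulae. If negated atoms are treated as new atoms, derivations in First Degree Entailment (FDE) are in essence MLK-derivations. A classical proof of a monotone sequent thus certifies a nonclassically valid inference.[^1] We are led to two questions.

1. Can every first-order LK-derivation of a monotone sequent be turned into an MLK-derivation of polynomial, or at least elementary, length? Does it help to use Strong Kleene logic or the Logic of Paradox instead?
2. Where a KF-like and a PKF-like theory agree on the significant sentences, does the classical theory shorten their proofs?

We call these the **Simulation Problem** and the **Efficiency Problem**.

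The propositional Simulation Problem is a well-known problem of proof complexity, sometimes called the Think Positively Conjecture. Atserias, Galesi and Pudlák (2002) gave a quasipolynomial simulation with polynomially many lines. The work of Jeřábek (2011) and of Buss, Kabanets, Kolokolova and Koucký (2020) made it polynomial. So in the propositional case cut elimination can be bypassed. Rathjen (2021) showed that it can also be bypassed in passing from classical to intuitionistic proofs in first-order geometric theories.

For first-order monotone sequents we have found neither an answer nor a printed conjecture. The lower bounds of Statman (1979) and Orevkov (1982) concern cut-free proofs, whereas MLK has cuts of any complexity. The closest work is that of Baaz and Leitsch (1999). They show that monotone cuts can be eliminated at exponential cost in a class of problems including Horn theories, so that Statman's sequents have no short proofs with monotone cuts. But those sequents become monotone only when identity axioms are built into the calculus. The resulting separation depends on these axioms and on identity never being negated. It therefore covers neither pure logic nor the logic of PKF, where identity is classical. Baaz and Leitsch also show that monotone cuts are in general non-elementarily hard to eliminate, so a different method is needed.

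We answer the Simulation Problem in the negative (Proposition 4.6). The hard sequents say that if every number is $R$-related to something, then there is a coded choice function on a certain initial segment. The lower bound rests on the following observation. Since a nonclassical derivation never carries a formula across the sequent arrow, the two sides of an inference can be evaluated by different standards, and we can measure how far apart the standards must be.

As to the Efficiency Problem, speed-up has been studied for classical truth theories by Fischer (2014) and by Enayat, Łełyk and Wcisło (2020), who show that KF without extended induction has at most polynomial speed-up over PA. Caldon and Ignjatović (2005) study speed-up in connection with Hilbert's instrumentalism. We show that, relative to the nonclassical theories, Reinhardt's instrument gives non-elementary speed-up for both restricted and internal induction (Propositions 5.6 and 5.7).

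[^1]: The restriction to monotone sequents is what makes the comparison meaningful. For a fresh atom $p$, the sequent $\Gamma\Rightarrow\Delta,p,\neg p$ is classically trivial, but in FDE it is as hard as $\Gamma\Rightarrow\Delta$.

### 1.1 Plan of the paper

Section 2 introduces the calculi. Section 3 defines the hard sequents and gives their short classical derivations. Section 4 proves the lower bound, which is our main result. Section 5 treats the theories of truth.

## 2 Preliminaries

### 2.1 Language and notation

The logical symbols are $\neg,\wedge,\vee,\forall,\exists$, and $\varphi\to\psi$ abbreviates $\neg\varphi\vee\psi$. Free and bound variables are of different sorts, so that substituting terms never causes a clash. Our languages contain $0$ and $S$, and $\underline n$ is the numeral $S\cdots S0$ for $n$.

A formula that is not a literal is *conjunctive* or *disjunctive*, and has *components*, as follows. Here $t$ ranges over all terms.

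| conjunctive | components | disjunctive | components |
|---|---|---|---|
| $\varphi\wedge\psi$ | $\varphi,\ \psi$ | $\varphi\vee\psi$ | $\varphi,\ \psi$ |
| $\neg(\varphi\vee\psi)$ | $\neg\varphi,\ \neg\psi$ | $\neg(\varphi\wedge\psi)$ | $\neg\varphi,\ \neg\psi$ |
| $\forall v\varphi$ | $\varphi[t/v]$ | $\exists v\varphi$ | $\varphi[t/v]$ |
| $\neg\exists v\varphi$ | $\neg\varphi[t/v]$ | $\neg\forall v\varphi$ | $\neg\varphi[t/v]$ |
| $\neg\neg\varphi$ | $\varphi$ | | |

The *numerical components* of a sentence are its components with $t$ restricted to numerals. Components have fewer logical symbols than the formula, so we may use recursion on them.

A sequent is a pair $\Gamma\Rightarrow\Delta$ of finite sets of formulae. An *instance* of it arises by substituting numerals for its free variables. The *height* of a derivation is the greatest number of inferences on a branch, and its *size* is its number of symbols. The number of lines exceeds the height, even if derivations are written as sequences rather than trees.

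We put $2_0=0$ and $2_{n+1}=2^{2_n}$. By *elementary* growth we mean growth bounded by a tower of exponentials of fixed height.

### 2.2 Sequent calculi for FDE and related logics

**Definition 2.1 (FDE).** FDE has the initial sequents $\varphi\Rightarrow\varphi$, the rule of weakening, and the rules

$$\frac{\Gamma\Rightarrow\Delta,\varphi\qquad\varphi,\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow\Delta}\ (\mathrm{Cut})$$

$$\frac{\chi',\Gamma\Rightarrow\Delta}{\chi,\Gamma\Rightarrow\Delta}\ (\textstyle\bigwedge\mathrm L)\qquad\qquad\displaystyle\frac{\Gamma\Rightarrow\Delta,\chi'\quad\text{for each }\chi'}{\Gamma\Rightarrow\Delta,\chi}\ (\textstyle\bigwedge\mathrm R)$$

$$\frac{\chi',\Gamma\Rightarrow\Delta\quad\text{for each }\chi'}{\chi,\Gamma\Rightarrow\Delta}\ (\textstyle\bigvee\mathrm L)\qquad\qquad\displaystyle\frac{\Gamma\Rightarrow\Delta,\chi'}{\Gamma\Rightarrow\Delta,\chi}\ (\textstyle\bigvee\mathrm R)$$

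The formula $\chi$ is conjunctive in the $\bigwedge$-rules and disjunctive in the $\bigvee$-rules, and $\chi'$ is a component of $\chi$. For quantified $\chi$, "for each $\chi'$" stands for a single premise with an eigenvariable.

Throughout, initial sequents may carry arbitrary side formulae and are closed under substitution of terms.

**Definition 2.2.**

- MLK is FDE restricted to monotone formulae.
- K3 is FDE with the initial sequents $\varphi,\neg\varphi\Rightarrow{}$.
- LP is FDE with the initial sequents ${}\Rightarrow\varphi,\neg\varphi$.
- KS3 is FDE with the initial sequents $\varphi,\neg\varphi\Rightarrow\psi,\neg\psi$.
- LK is FDE with the initial sequents of both K3 and LP.

The *identity sequents* are ${}\Rightarrow t=t$ and $t=t',\varphi(t)\Rightarrow\varphi(t')$.

Gentzen's negation rules are obtained in this version of LK by a cut. Every derivation in MLK, FDE or KS3 is also a K3-derivation, so lower bounds need only be proved for K3 and LP.

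## 3 Finite choice and its classical derivations

Let $\mathcal L_0$ contain $0$, $S$ and predicates $E,\bar E,G,\bar G,M,\bar M$. It does not contain identity. Its standard structure $\mathfrak N$ has domain $\mathbb N$, and in it

- $E(x,y,z)$ means $z=x+2^y$;
- $G(u,x)$ means $u\ge x$;
- $M(s,u,v,w)$ means that $v=u$ and $w=(s)_u$, where $(s)_u$ is the exponent of the $u$-th prime in $s+1$;
- barred predicates denote the complements of the unbarred ones.

Let $\Theta$ be the conjunction of the universal closures of

$$\begin{aligned}
(\Theta1)\quad&E(x,0,Sx)\\
(\Theta2)\quad&\bar E(x,y,z)\vee\bar E(z,y,w)\vee E(x,Sy,w)\\
(\Theta3)\quad&G(u,0)\\
(\Theta4)\quad&\exists s'\forall u\Big(M(s',u,x,y)\vee G(u,Sx)\vee\big(\bar G(u,x)\wedge\forall v\forall w(\bar M(s,u,v,w)\vee M(s',u,v,w))\big)\Big).
\end{aligned}$$

Let $\Xi$ be the disjunction of the existential closures of $E(\vec x)\wedge\bar E(\vec x)$, $G(\vec x)\wedge\bar G(\vec x)$ and $M(\vec x)\wedge\bar M(\vec x)$. In $\mathfrak N$, the sentence $\Xi$ is false and $\Theta$ is true. For $(\Theta4)$, obtain $s'$ from $s$ by changing the $x$-th entry to $y$.

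For a formula $\varphi(x)$ put
$$\varphi^{[0]}:=\varphi,\qquad\varphi^{[k+1]}(x):=\exists z\big(E(0,x,z)\wedge\varphi^{[k]}(z)\big).$$
Over $\mathfrak N$, the sentence $\varphi^{[n]}(0)$ says that $\varphi$ holds of $2_n$.

**Definition 3.1 (Finite choice).** Let $R$ be a new binary predicate, and let
$$C(x):=\exists s\forall u\big(G(u,x)\vee\exists v\exists w(M(s,u,v,w)\wedge R(v,w))\big).$$
Then $\mathsf{FC}_n$ is the monotone sequent
$$\Theta,\ \forall x\exists yR(x,y)\ \Rightarrow\ \Xi,\ C^{[n]}(0).$$

Over $\mathfrak N$, the formula $C(x)$ says that for some $s$ we have $R(u,(s)_u)$ for all $u<x$.

The short derivations come from the familiar technique of Gentzen, Solovay and Orevkov (see Pudlák 1998). Write $\mathrm{Ind}(\varphi)$ for $\varphi(0)\wedge\forall x(\varphi(x)\to\varphi(Sx))$. Let $\eta$ be the conjunction of the universal closures of $E(x,0,Sx)$ and $E(x,y,z)\wedge E(z,y,w)\to E(x,Sy,w)$.

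**Lemma 3.2 (Shortening).** For fixed $\varphi$, the sequent $\eta,\mathrm{Ind}(\varphi)\Rightarrow\varphi^{[n]}(0)$ has an LK-derivation with $O(n)$ lines and size $2^{O(n)}$.

*Proof.* Put $\varphi_0:=\varphi$ and
$$\varphi_{k+1}(y):=\forall x\big(\varphi_k(x)\to\exists z(E(x,y,z)\wedge\varphi_k(z))\big).$$
Let $\sigma_k$ be $\mathrm{Ind}(\varphi_k)\wedge\forall x(\varphi_k(x)\to\varphi^{[k]}(x))$. Assume $\eta$ and $\sigma_k$.

- $\varphi_{k+1}(0)$ holds, by taking $z=Sx$.
- Suppose $\varphi_{k+1}(y)$ and $\varphi_k(x)$. Two applications of $\varphi_{k+1}(y)$ give $z,w$ with $E(x,y,z)$, $E(z,y,w)$ and $\varphi_k(w)$. Then $E(x,Sy,w)$. Hence $\varphi_{k+1}(Sy)$.
- Suppose $\varphi_{k+1}(y)$. As $\varphi_k(0)$, there is $z$ with $E(0,y,z)$ and $\varphi_k(z)$, and so $\varphi^{[k]}(z)$. Hence $\varphi^{[k+1]}(y)$.

This argument does not analyse $\varphi_k$ or $\varphi^{[k]}$. So the sequents $\eta,\sigma_k\Rightarrow\sigma_{k+1}$ are derived by substitution instances of one fixed derivation. Join them by cuts, starting from $\mathrm{Ind}(\varphi)\Rightarrow\sigma_0$ and ending with $\sigma_n\Rightarrow\varphi^{[n]}(0)$. All formulae involved have length $2^{O(n)}$. ∎

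**Proposition 3.3.** $\mathsf{FC}_n$ has an LK-derivation with $O(n)$ lines and size $2^{O(n)}$. It is also derivable in MLK.

*Proof.* Reason classically from $\Theta$, $\forall x\exists yR(x,y)$ and $\neg\Xi$. We obtain $\eta$ from $(\Theta1)$ and $(\Theta2)$, and $C(0)$ from $(\Theta3)$.

Suppose $s$ witnesses $C(x)$. Choose $y$ with $R(x,y)$, and take $s'$ as in $(\Theta4)$. We check that $s'$ witnesses $C(Sx)$ at an arbitrary $u$. If $M(s',u,x,y)$, take $v,w$ to be $x,y$. If $G(u,Sx)$, there is nothing to show. In the remaining case we have $\bar G(u,x)$, so $G(u,x)$ fails, and there are $v,w$ with $M(s,u,v,w)$ and $R(v,w)$. Then $\bar M(s,u,v,w)$ fails, whence $M(s',u,v,w)$.

Thus $\Theta,\forall x\exists yR(x,y)\Rightarrow\Xi,\eta\wedge\mathrm{Ind}(C)$ has a derivation independent of $n$, and Lemma 3.2 gives the first claim. The second follows from Gentzen's Hauptsatz, since a cut-free derivation of a monotone sequent contains only monotone formulae. ∎

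## 4 The Simulation Problem

We prove the lower bound for calculi much stronger than those of Section 2.

**Definition 4.1.** Let $\mathfrak A$ be any expansion of $\mathfrak N$ to a language that contains identity but not $R$. The calculi $\mathsf{K3}[\mathfrak A]$ and $\mathsf{LP}[\mathfrak A]$ are K3 and LP in the language of $\mathfrak A$ together with $R$. Their additional initial sequents are the identity sequents and all $R$-free sequents valid in $\mathfrak A$.

### 4.1 Verifiers and falsifiers

We shall verify a sentence by a finite set of pairs supposed to lie in $R$, and falsify it by a finite set of pairs supposed to lie outside $R$. There is a scale of levels, along which verifiers may grow while falsifiers must shrink.

The values at each level are the closed pairs of a polarity in the sense of Birkhoff (1940). The use of small transversals is borrowed from the symmetric approximation method for monotone circuits (Berg and Ulfberg 1999; Jukna 1999). Reading the two sides of a sequent at different levels is a form of asymmetric interpretation (cf. Cantini 1989).

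Fix $\ell\in\mathbb N$. For $0\le i\le\ell$ put
$$P_i:=\{p\subseteq\mathbb N^2:|p|\le2^i\},\qquad Q_i:=\{q\subseteq\mathbb N^2:|q|\le2^{\ell-i}\}.$$
Two sets *meet* if they have a common element. An *$i$-value* is a pair $(V,F)$ such that
$$V=\{p\in P_i:p\text{ meets every }q\in F\},\qquad F=\{q\in Q_i:q\text{ meets every }p\in V\}.$$
Each coordinate of an $i$-value determines the other. The following are $i$-values:
$$\top:=(P_i,\emptyset),\qquad\bot:=(\emptyset,Q_i),\qquad[e]:=(\{p\in P_i:e\in p\},\{q\in Q_i:e\in q\})\quad(e\in\mathbb N^2).$$
For $\top$ and $\bot$ this holds because the empty set lies in $P_i\cap Q_i$ and meets nothing. For $[e]$ it holds because $\{e\}\in P_i\cap Q_i$.

Given $i$-values $(V_a,F_a)$, the set $V:=\bigcap_aV_a$ is again the first coordinate of an $i$-value. Indeed, let $F$ consist of the $q\in Q_i$ that meet every member of $V$. Then $F$ includes each $F_a$, so any $p\in P_i$ that meets every member of $F$ lies in $V$. The converse holds by the definition of $F$. Symmetrically, second coordinates are closed under intersection.

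**Definition 4.2.** We assign an $i$-value $(V_i(\varphi),F_i(\varphi))$ to each sentence $\varphi$. There are two *modes*, K and L.

- An $R$-free literal has value $\top$ if it is true in $\mathfrak A$, and $\bot$ otherwise.
- $R(t,t')$ has value $[e]$, where $e$ is the pair denoted by $(t,t')$.
- $\neg R(t,t')$ has value $\bot$ in mode K and $\top$ in mode L.
- If $\chi$ is conjunctive, $V_i(\chi)$ is the intersection of the sets $V_i(\chi')$ for its numerical components $\chi'$.
- If $\chi$ is disjunctive, $F_i(\chi)$ is the intersection of the sets $F_i(\chi')$ for its numerical components $\chi'$.

By induction on sentences, values are unchanged when a closed term is replaced by one with the same denotation.

**Lemma 4.3.** Let $\varphi$ be a sentence.

1. If $i\le j$, then $V_i(\varphi)\subseteq V_j(\varphi)$ and $F_j(\varphi)\subseteq F_i(\varphi)$.
2. If $i<\ell$, $p\in V_i(\varphi)$ and $p'\in P_i$, then $p\cup p'\in V_{i+1}(\varphi)$. If $i>0$, $q\in F_i(\varphi)$ and $q'\in Q_i$, then $q\cup q'\in F_{i-1}(\varphi)$.
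3. If $\varphi$ is $R$-free, its value is $\top$ or $\bot$ according as it is true or false in $\mathfrak A$.
4. In mode K, one of $\varphi,\neg\varphi$ has value $\bot$ at all levels. In mode L, one of them has value $\top$ at all levels.

*Proof.* (1) We use induction on $\varphi$. Since $P_i\subseteq P_j$ and $Q_j\subseteq Q_i$, the claim holds for literals. If $\varphi$ is conjunctive, the first inclusion follows from the induction hypothesis. Any $q\in F_j(\varphi)$ then lies in $Q_i$ and meets every member of $V_j(\varphi)\supseteq V_i(\varphi)$, which gives the second. The disjunctive case is symmetric.

(2) We have $p\cup p'\in P_{i+1}$. By (1), $p$ meets every member of $F_{i+1}(\varphi)$, and so does its superset $p\cup p'$. The second claim is symmetric.

(3) A conjunctive sentence has value $\bot$ if some numerical component does, and $\top$ if all do. Dually for disjunctive sentences. The claim follows by induction.

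(4) The same induction shows two things. In mode K, every sentence classically false in $\mathfrak A$ with $R=\mathbb N^2$ has value $\bot$. In mode L, every sentence classically true in $\mathfrak A$ with $R=\emptyset$ has value $\top$. ∎

### 4.2 From refuted conclusions to refuted premises

**Definition 4.4.** Let $\Gamma,\Delta$ consist of sentences and let $0\le i\le j\le\ell$. A pair $(p,q)\in P_i\times Q_j$ *refutes* $\Gamma\Rightarrow\Delta$ *over* $[i,j]$ if

- $p$ and $q$ are disjoint,
- $p\in V_i(\gamma)$ for all $\gamma\in\Gamma$, and
- $q\in F_j(\delta)$ for all $\delta\in\Delta$.

The *length* of $[i,j]$ is $j-i$.

**Lemma 4.5 (Main Lemma).** Use mode K for $\mathsf{K3}[\mathfrak A]$ and mode L for $\mathsf{LP}[\mathfrak A]$. If a sequent has a derivation of height at most $h$, then none of its instances is refuted over an interval of length at least $2^h-1$.

*Proof.* The proof is by induction on $h$.

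$\boxed{\text{Initial sequents}}$ These are not refuted over any interval. If $p\in V_i(\varphi)$ and $q\in F_j(\varphi)$, then $p\in V_j(\varphi)$ by Lemma 4.3(1), so $p$ meets $q$. This disposes of $\varphi\Rightarrow\varphi$. It also disposes of $t=t',\varphi(t)\Rightarrow\varphi(t')$ when the equation is true. Every other instance of an initial sequent has, by Lemma 4.3(3) and (4), a sentence of value $\bot$ on the left or one of value $\top$ on the right. The former has no verifier and the latter no falsifier.

Now consider a derivation of height $h+1$. Suppose $(p,q)$ refutes an instance of its conclusion over $[i,j]$, where $j-i\ge2^{h+1}-1$. We find an instance of a premise that is refuted over an interval of length at least $2^h-1$, contrary to the induction hypothesis. Variables that occur only in premises and are not eigenvariables are replaced by $0$.

$\boxed{\text{Weakening},\ \bigwedge\mathrm L,\ \bigvee\mathrm R}$ The same pair refutes the premise over $[i,j]$. For $V_i(\chi)\subseteq V_i(\chi')$ if $\chi$ is conjunctive, and $F_j(\chi)\subseteq F_j(\chi')$ if $\chi$ is disjunctive.

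$\boxed{\bigwedge\mathrm R}$ Let $\chi$ be principal, so that $q\in F_j(\chi)$. Since $p\in P_j$ is disjoint from $q$, we have $p\notin V_j(\chi)$. Hence $p\notin V_j(\chi')$ for some numerical component $\chi'$. By the definition of a $j$-value, some $q'\in F_j(\chi')$ is disjoint from $p$.

By Lemma 4.3(2), the set $q\cup q'$ lies in $F_{j-1}(\chi')$, and in $F_{j-1}(\delta)$ for each side formula $\delta$ on the right. So $(p,q\cup q')$ refutes $\Gamma\Rightarrow\Delta,\chi'$ over $[i,j-1]$. This sequent is an instance of a premise; in the quantifier case we use the eigenvariable condition.

$\boxed{\bigvee\mathrm L}$ Here $p\in V_i(\chi)$, and $q\in Q_i$ is disjoint from $p$. So $q\notin F_i(\chi)$, and $q\notin F_i(\chi')$ for some numerical component $\chi'$. Choose $p'\in V_i(\chi')$ disjoint from $q$. Then $(p\cup p',q)$ refutes $\chi',\Gamma\Rightarrow\Delta$ over $[i+1,j]$.

$\boxed{\text{Cut}}$ Let $\varphi$ be the cut formula and put $m:=i+2^h$. Both $[i,m-1]$ and $[m,j]$ have length at least $2^h-1$.

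If $p\in V_m(\varphi)$, then by Lemma 4.3(1) the pair $(p,q)$ refutes $\varphi,\Gamma\Rightarrow\Delta$ over $[m,j]$.

Otherwise, as $p\in P_m$, some $q'\in F_m(\varphi)$ is disjoint from $p$. We have $q\in Q_m$, and $q\in F_m(\delta)$ for all $\delta\in\Delta$. By Lemma 4.3(2), the pair $(p,q\cup q')$ refutes $\Gamma\Rightarrow\Delta,\varphi$ over $[i,m-1]$. ∎

The complexity of the cut formula played no role in the argument. We can now answer the first question of the Introduction.

**Proposition 4.6 (Simulation Problem).** Let $n\ge2$. Every derivation of $\mathsf{FC}_n$ in $\mathsf{K3}[\mathfrak A]$ or $\mathsf{LP}[\mathfrak A]$ has height greater than $2_{n-2}$. In particular, none of MLK, FDE, KS3, K3 and LP simulates LK on monotone sequents with an elementary increase in lines or in size.

*Proof.* Suppose there is a derivation of height $h$, and put $\ell:=2^h-1$. Assume for a contradiction that $N:=2_n>2^\ell$. We compute the values of the four sentences of $\mathsf{FC}_n$ at an arbitrary level $i\le\ell$.

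By Lemma 4.3(3), $\Theta$ has value $\top$ and $\Xi$ has value $\bot$.

A falsifier of $\exists yR(\underline a,y)$ would contain $(a,b)$ for every $b$. No finite set does. So all these sentences have value $\top$, and so does $\forall x\exists yR(x,y)$.

Next fix $s$ and $u<N$. The sentence $M(\underline s,\underline u,\underline v,\underline w)\wedge R(\underline v,\underline w)$ has value $[(u,(s)_u)]$ if $(v,w)=(u,(s)_u)$, and value $\bot$ otherwise. Also $G(\underline u,\underline N)$ has value $\bot$. Components of value $\bot$ do not affect the value of a disjunctive sentence, so
$$G(\underline u,\underline N)\vee\exists v\exists w\big(M(\underline s,\underline u,v,w)\wedge R(v,w)\big)$$
has value $[(u,(s)_u)]$. A verifier of the universal quantification over $u$ would therefore contain $N$ distinct pairs. Since $N>2^i$, there is none. This holds for every $s$, so $C(\underline N)$ has value $\bot$.

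Similarly, $C^{[k+1]}(\underline a)$ has the same value as $C^{[k]}(\underline{2^a})$. Hence $C^{[n]}(0)$ has value $\bot$.

It follows that $(\emptyset,\emptyset)$ refutes $\mathsf{FC}_n$ over $[0,\ell]$, contradicting the Main Lemma. So $2_n\le2^\ell<2^{2^h}$, that is, $h>2_{n-2}$. The last claim follows with Proposition 3.3. ∎

**Remark 4.7.** The bound is optimal up to a linear change in the height of the tower. Suppose a monotone sequent has an LK-derivation whose height and formula depths are at most $m$. The standard bounds on cut elimination (Troelstra and Schwichtenberg 2000, §5.1) give a cut-free, and hence monotone, derivation of height $2_{O(m)}$. For the derivations of Proposition 3.3 we have $m=O(n)$.

## 5 The Efficiency Problem

### 5.1 KF-like and PKF-like theories

We now work in the language of PA, with $0,S,+,\times,=$, extended by $T$. We use a canonical coding of syntax. In particular, for fixed $\varphi(x)$ the code of $\varphi(\underline n)$ can be computed in PA by a derivation of size elementary in $n$.

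We write $\dot\neg,\dot T,\dot=$ for the operations on codes, $\mathrm{val}$ for the value of a closed term, and $\ulcorner\varphi(\dot x)\urcorner$ for the code of $\varphi$ with the numeral of $x$ substituted. If $f$ is such an operation, $T(f(x))$ abbreviates $\exists y(f(x)=y\wedge Ty)$. The arithmetical formulae $\mathrm{Cnj}(x)$ and $\mathrm{Dsj}(x)$ say that $x$ is a conjunctive or a disjunctive sentence, respectively, and $\mathrm{Cmp}(x,y)$ says that $y$ is a numerical component of $x$. The notation $\sigma:\varphi\Leftrightarrow\psi$ stands for the two sequents $\sigma,\varphi\Rightarrow\psi$ and $\sigma,\psi\Rightarrow\varphi$.

**Definition 5.1 (Truth axioms).**

$$\begin{aligned}
(T1)\quad&\mathrm{ClTerm}(x),\mathrm{ClTerm}(y):\ T(x\,\dot=\,y)\Leftrightarrow\mathrm{val}(x)=\mathrm{val}(y)\\
&\mathrm{ClTerm}(x),\mathrm{ClTerm}(y):\ T(\dot\neg(x\,\dot=\,y))\Leftrightarrow\neg\,\mathrm{val}(x)=\mathrm{val}(y)\\
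(T2)\quad&\mathrm{ClTerm}(x):\ T(\dot Tx)\Leftrightarrow T(\mathrm{val}(x))\\
&\mathrm{ClTerm}(x):\ T(\dot\neg\dot Tx)\Leftrightarrow T(\dot\neg\mathrm{val}(x))\vee\neg\mathrm{Sent}(\mathrm{val}(x))\\
(T3)\quad&\mathrm{Cnj}(x):\ Tx\Leftrightarrow\forall y(\neg\mathrm{Cmp}(x,y)\vee Ty)\\
&\mathrm{Dsj}(x):\ Tx\Leftrightarrow\exists y(\mathrm{Cmp}(x,y)\wedge Ty)\\
(T4)\quad&Tx\Rightarrow\mathrm{Sent}(x)\\
(T5)\quad&\mathrm{Sent}(\dot\forall v\,x),\mathrm{ClTerm}(y),\mathrm{ClTerm}(z),\mathrm{val}(y)=\mathrm{val}(z),\ T(x[y/v])\Rightarrow T(x[z/v])\\
(T\neg)\quad&\neg Tx\Leftrightarrow T(\dot\neg x)\vee\neg\mathrm{Sent}(x)
\end{aligned}$$

Here $(T3)$ condenses the usual compositional clauses. All theories below contain Robinson's axioms, the identity sequents, the sequents ${}\Rightarrow x=y,\neg x=y$ and $x=y,\neg x=y\Rightarrow{}$, and $(T1)$–$(T5)$. The induction rule, with eigenvariable $u$, is
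$$\frac{\Gamma,\varphi(u)\Rightarrow\varphi(Su),\Delta}{\Gamma,\varphi(0)\Rightarrow\varphi(t),\Delta}\ (\mathrm{IND}).$$

**Definition 5.2.**

- $\mathsf{PKF}{\upharpoonright}$ is based on FDE and has $(T\neg)$, and (IND) for $T$-free $\varphi$. PKF has (IND) for all $\varphi$. The subscripts $\mathsf{cs}$, $\mathsf{cp}$ and $\mathsf S$ indicate that FDE is replaced by K3, LP and KS3, respectively.
- $\mathsf{KF}{\upharpoonright}$ is based on LK and has (IND) for $T$-free $\varphi$. $\mathsf{KF}^{\mathsf{int}}$ also has *internal induction*, which is (IND) for the formulae $T(x[\dot u/v])$. The subscripts $\mathsf{cs}$, $\mathsf{cp}$ and $\mathsf S$ indicate the addition of, respectively, the axiom that no sentence is true together with its negation, the axiom that every sentence or its negation is true, and the disjunction of these two axioms.

We let $\star$ range over the three subscripts and the empty one.

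Let $\varphi^\dagger$ result from $\varphi$ by driving negations inward and then replacing each $\neg Tt$ by $T(\dot\neg t)\vee\neg\mathrm{Sent}(t)$. Call $\varphi$ *$T$-positive* if no replacement is needed. The following facts are standard (Cantini 1989; Feferman 1991; Halbach and Horsten 2006). The first two are proved by induction on $\varphi$.

**Fact 5.3.**

1. $\mathsf{KF}{\upharpoonright}\vdash T\ulcorner\varphi(\dot{\vec x})\urcorner\leftrightarrow\varphi^\dagger(\vec x)$. Consequently $\mathsf{KF}^{\mathsf{int}}$ proves induction for $T$-positive formulae.
2. $\mathsf{PKF}{\upharpoonright}$ derives $T\ulcorner\varphi(\dot{\vec x})\urcorner\Leftrightarrow\varphi(\vec x)$. Its $T$-free formulae obey the classical negation rules, and it contains PA.
3. Each $\mathsf{KF}^{\mathsf{int}}_\star$ has a model whose arithmetical part is standard.

Let $\mathrm{Tow}(x,z)$ express $z=2_x$, and let $\varphi(2_n)$ abbreviate $\exists z(\mathrm{Tow}(\underline n,z)\wedge\varphi(z))$.

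**Corollary 5.4.** If one of the KF-like theories proves $\mathrm{Ind}(\varphi)$, then it has derivations of $\varphi(2_n)$ of size $2^{O(n)}$.

*Proof.* Apply Lemma 3.2, with $E(x,y,z)$ read as the arithmetical formula $z=x+2^y$. Then use $\mathrm{Tow}(0,0)$ and $n$ instances of the theorem $\mathrm{Tow}(x,y)\wedge E(0,y,z)\to\mathrm{Tow}(Sx,z)$. ∎

### 5.2 Significant sentences

For the truth theories, Kripke's stages can take the place of the levels of Section 4. They were used in this asymmetric way by Cantini (1989) and by Halbach and Horsten (2006).

Let $\Phi_\alpha$ be the set of sentences true at some stage below $\alpha$. Truth *at stage* $\alpha$ is defined as follows.

- An arithmetical literal is true if it holds in $\mathbb N$.
- $Tt$ is true if $t$ denotes a member of $\Phi_\alpha$.
- $\neg Tt$ is true if $t$ denotes a non-sentence, or a sentence whose negation is in $\Phi_\alpha$.
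- A conjunctive sentence is true if all its numerical components are, and a disjunctive one if some numerical component is.

By induction on stages and sentences, truth persists to later stages, depends only on the values of terms, and never holds of both a sentence and its negation. Hence every member of $\Phi_\alpha$ is true at $\alpha$, and the sentences true at $\alpha$ form $\Phi_{\alpha+1}$.

Let TA be the set of $T$-free sequents valid in $\mathbb N$.

**Lemma 5.5.** Suppose a sequent has a derivation of height at most $h$ in $\mathsf{PKF}_{\mathsf{cs}}{\upharpoonright}+\mathsf{TA}$, and let $\Gamma\Rightarrow\Delta$ be an instance of it. If all of $\Gamma$ is true at $\alpha$, then some member of $\Delta$ is true at $\alpha+2^h$. For $\mathsf{PKF}_{\mathsf{cs}}+\mathsf{TA}$ the same holds with $\alpha+\omega^h$.

*Proof.* We use induction on $h$. Write $d_h$ for $2^h$ or $\omega^h$, as the case may be.

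$\boxed{\text{Initial sequents}}$ Consider an equivalence in $(T1)$–$(T3)$, with its side condition true. Its left side is true at $\alpha$ iff a certain sentence $\psi$ is in $\Phi_\alpha$. Its right side is true at $\alpha$ if $\psi\in\Phi_\alpha$, and if it is true at $\alpha$ then so is $\psi$. So the truth of either side at $\alpha$ implies that of the other at $\alpha+1$. All other initial sequents preserve truth at each stage.

$\boxed{\text{Logical rules}}$ Weakening and the $\bigwedge$- and $\bigvee$-rules preserve the claim with the same $d_h$, by the truth conditions.

$\boxed{\text{Cut}}$ The left premise makes a member of $\Delta$ or the cut formula true at $\alpha+d_h$. In the second case, the right premise makes a member of $\Delta$ true at $\alpha+d_h+d_h\le\alpha+d_{h+1}$.

$\boxed{\text{IND}}$ Suppose $\Gamma$ and $\varphi(0)$ are true at $\alpha$, and no member of $\Delta$ is true at $\alpha+d_{h+1}$. If $\varphi$ is $T$-free, its truth does not depend on the stage, so the induction hypothesis applied at $\alpha$ gives $\varphi(\underline m)$ for every $m$. For arbitrary $\varphi$, with $d_h=\omega^h$, repeated use of the induction hypothesis shows that $\varphi(\underline m)$ is true at $\alpha+\omega^h\cdot m$. Either way $\varphi(t)$ is true at $\alpha+d_{h+1}$. ∎

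**Proposition 5.6 (Efficiency Problem).** There are sentences $\lambda_n$ and $\mu_n$, for $n\ge1$, with the following properties.

1. $\mathsf{KF}{\upharpoonright}$ derives $T\ulcorner\lambda_n\urcorner$ in size elementary in $n$. The sentence $\lambda_n$ is derivable in $\mathsf{PKF}{\upharpoonright}$, but each of its derivations in $\mathsf{PKF}_{\mathsf{cs}}{\upharpoonright}+\mathsf{TA}$ has height at least $2_{n-1}$.
2. $\mathsf{KF}^{\mathsf{int}}$ derives $T\ulcorner\mu_n\urcorner$ in size elementary in $n$. The sentence $\mu_n$ is derivable in PKF, but each of its derivations in $\mathsf{PKF}_{\mathsf{cs}}+\mathsf{TA}$ has height at least $2_n$.

The lower bounds apply a fortiori to the theories based on FDE and KS3.

*Proof.* Identify numbers with ordinals below $\omega^\omega$ by a standard notation system with ordering $\prec$. The diagonal lemma gives an arithmetical formula $\rho$ such that, for $\theta(a):=\forall y(\neg\rho(a,y)\vee Ty)$,
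$$\mathsf{PA}\vdash\rho(a,y)\leftrightarrow\exists b\prec a\ \big(y=\ulcorner\theta(\dot b)\urcorner\big).$$
The formula $\theta$ is $T$-positive. By Fact 5.3, both $\mathsf{KF}{\upharpoonright}$ and $\mathsf{PKF}{\upharpoonright}$ derive
$$\theta(a)\Leftrightarrow\forall b\prec a\ \theta(b).\tag{$*$}$$
Let $\theta_1(k)$ and $\theta_2(k)$ be $T$-positive formulae saying that $\theta$ holds of the ordinals $k$ and $\omega^k$, respectively. Put $\lambda_n:=\theta_1(2_n)$ and $\mu_n:=\theta_2(2_n)$.

*Lower bounds.* The sentence $\theta(\underline a)$ is true at $\alpha$ iff each $\theta(\underline b)$ with $b\prec a$ is true at some stage below $\alpha$. By induction on $a$, this happens iff the ordinal $a$ is at most $\alpha$. So $\lambda_n$ first becomes true at stage $2_n$, and $\mu_n$ at stage $\omega^{2_n}$. Lemma 5.5 with $\alpha=0$ gives $2^h\ge2_n$ in case (1) and $\omega^h\ge\omega^{2_n}$ in case (2).

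*Classical derivations.* From $(*)$ we get $\theta(0)$ and $\theta(a)\Rightarrow\theta(a+1)$. So $\mathsf{KF}{\upharpoonright}$ proves $\mathrm{Ind}(\theta_1)$.

In $\mathsf{KF}^{\mathsf{int}}$, let $J(k):=\forall a(\theta(a)\to\theta(a+\omega^k))$. We have just seen $J(0)$. Assume $J(k)$ and $\theta(a)$. Then $T$-positive induction gives $\theta(a+\omega^k\cdot m)$ for all $m$. Every $b\prec a+\omega^{k+1}$ lies below one of these ordinals, so two uses of $(*)$ give $\theta(a+\omega^{k+1})$. Thus $\mathrm{Ind}(J)$ is provable, as is $\forall k(J(k)\to\theta_2(k))$.

Corollary 5.4 now yields derivations of $\lambda_n$ and $\mu_n$ of size $2^{O(n)}$. Both are numerical instances of fixed $T$-positive formulae. So Fact 5.3(1) and a computation of their codes give $T\ulcorner\lambda_n\urcorner$ and $T\ulcorner\mu_n\urcorner$ in elementary size.

*Nonclassical derivability.* In $\mathsf{PKF}{\upharpoonright}$, apply $\theta(a)\Rightarrow\theta(a+1)$ a total of $2_n$ times. In PKF, for each fixed $k$, the rule (IND) and $(*)$ lead as above from $\theta(a)\Rightarrow\theta(a+\omega^{\underline k})$ to $\theta(a)\Rightarrow\theta(a+\omega^{\underline{k+1}})$. Repeat this step $2_n$ times. ∎

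### 5.3 Arithmetical sentences

With internal induction the speed-up extends to sentences that do not mention truth, and to all four logics. The proof combines Gödel's (1936) diagonal argument with the method of proving soundness on a definable cut (see Pudlák 1998; Fischer 2014).

**Proposition 5.7.** For each $\star$ there are theorems $\gamma_n$ of PA that have $\mathsf{KF}^{\mathsf{int}}_\star$-derivations of size $2^{O(n)}$, but no $\mathsf{PKF}_\star$-derivations of size at most $2_n$.

*Proof.* We reason in $\mathsf{KF}^{\mathsf{int}}_\star$. For a coded assignment $e$, with default value $0$, let $\varphi[e]$ be the corresponding numerical instance of $\varphi$. Call $\Gamma\Rightarrow\Delta$ *good* if, for every $e$, whenever $T(\gamma[e])$ for all $\gamma\in\Gamma$, then $T(\delta[e])$ for some $\delta\in\Delta$. Let $\mathrm{Snd}(k)$ say that every sequent with a $\mathsf{PKF}_\star$-derivation of height at most $k$ is good. We prove $\mathrm{Ind}(\mathrm{Snd})$ by showing that initial sequents are good and that each rule preserves goodness. No induction on $k$ is used.

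$\boxed{\text{Initial sequents}}$ The case $\varphi\Rightarrow\varphi$ is trivial. The characteristic sequents of K3, LP and KS3 are good by the additional axiom of $\mathsf{KF}^{\mathsf{int}}_\star$. The sequents $t=t',\varphi(t)\Rightarrow\varphi(t')$ are good by $(T1)$ and $(T5)$.

All remaining initial sequents arise by substitution and addition of side formulae from finitely many sequents $\Gamma_0\Rightarrow\Delta_0$. For each of these, $\Gamma_0^\dagger\Rightarrow\Delta_0^\dagger$ is provable. Indeed, the two sides of $(T\neg)$ have equivalent translations, and the other sequents are initial sequents of $\mathsf{KF}{\upharpoonright}$ consisting of $T$-positive formulae. Goodness follows by Fact 5.3(1) and one use of $(T5)$ for each variable of the sequent.

$\boxed{\text{Logical rules}}$ Weakening and Cut preserve goodness by logic alone. For the $\bigwedge$- and $\bigvee$-rules use $(T3)$. In the quantifier cases, we either vary $e$ at the eigenvariable or use $(T5)$ to exchange a closed term for the numeral of its value.

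$\boxed{\text{IND}}$ Fix $e$ that makes $\Gamma$ and $\varphi(0)$ true and no member of $\Delta$ true. Vary $e$ at the eigenvariable. Goodness of the premise shows that truth passes from the $m$-th numerical instance of $\varphi$ to the next. By internal induction all these instances are true, and $(T5)$ gives $T(\varphi(t)[e])$.

Now take an arithmetical $\gamma(x)$ that says, provably in PA, that ${}\Rightarrow\gamma(\dot x)$ has no $\mathsf{PKF}_\star$-derivation of size at most $2_x$. Then $\mathsf{KF}^{\mathsf{int}}_\star$ proves
$$\mathrm{Tow}(x,z)\wedge\mathrm{Snd}(z)\to\gamma(x).$$
For if $\gamma(x)$ fails, there is such a derivation, and its height is at most $z$. Then $\mathrm{Snd}(z)$ gives $T\ulcorner\gamma(\dot x)\urcorner$, and Fact 5.3(1) gives $\gamma(x)$ after all.

By Corollary 5.4, the sentence $\gamma_n:=\gamma(\underline n)$ has a derivation of size $2^{O(n)}$. By Fact 5.3(3) it is true, which is the required lower bound. Being equivalent to a true primitive recursive statement, it is provable in PA. ∎

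## 6 Conclusion

Castaldo and Stern's analysis suggests that classical reasoning about positive inferences is dispensable because it can be rewritten in positive terms. We have determined what the rewriting costs. In first-order logic it costs a tower of exponentials, and no method can do essentially better than cut elimination. The polynomial simulation known from propositional logic therefore does not extend to quantifiers.

This gives a precise sense to Feferman's remark, one that does not depend on differences in proof-theoretic strength. The sequent $\mathsf{FC}_8$ is valid in all the nonclassical logics we have considered and has a short classical proof. Yet every derivation of it in those logics has more than $2^{65536}$ lines, however much true mathematics in the $R$-free language is taken for granted. The results of Section 5 likewise give Reinhardt's instrumentalist a reason to keep the instrument even where it yields no new significant theorems.

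We have not compared KF with full induction to the extension of PKF by transfinite induction, and Proposition 5.6 does not cover the theories based on LP. Nor do our bounds apply to logics with an additional conditional, such as the one used by Fischer, Nicolai and Dopico (2020). The short derivations of Section 3 rest on formulae with nested conditionals, and Proposition 4.6 shows that FDE, KS3, K3 and LP have no efficient substitute for them.
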